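\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cA{{\mathcal A}}
\def\dbar{\bar\partial}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Zelditch's conjecture for partially analytic metrics]
{Off-diagonal decay of Bergman kernels:\\ Zelditch's conjecture for partially analytic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper asks what the size of Bergman kernels far from the diagonal reveals about the regularity of the metric.
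Let $X$ be a compact complex manifold of dimension $d$, with a smooth Hermitian metric $g$ and volume form $dV$.
Let $L\to X$ be a holomorphic line bundle with a smooth metric $\phi$ of positive curvature.
Write $B_\lambda$ for the orthogonal projection onto the holomorphic sections in $L^2(X,L^\lambda)$,
and $|B_\lambda(z,w)|$ for the pointwise norm of its kernel.

Keep $z$ and $w$ a fixed distance apart. Christ proved that $|B_\lambda(z,w)|$ is then
$O(e^{-A\sqrt{\lambda\log\lambda}})$ for every $A$ \cite{upper}, and that no better bound holds
for all smooth metrics \cite{slow}. When $\phi$ and $g$ are real analytic,
\begin{equation}\label{exp} |B_\lambda(z,w)|=O(e^{-c\lambda}). \end{equation}
See \cite{HX} for this and for intermediate classes, and \cite{RSV,Del} for the finer analytic theory.

Zelditch conjectured that \eqref{exp}, even along a sparse sequence of powers, forces $\phi$ to be real analytic.
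Christ \cite{christ} proved this for weights on $\C^d$ that depend only on $\Re z$; see \cite{Z} for the related toric setting.
His proof separates variables, and so reduces the question to the zeros of a single scalar Laplace transform.
We know of no converse to \eqref{exp} in the literature that does without such a symmetry.

We prove one here. On any $X$, the conjecture holds for every smooth metric that is analytic along the leaves of a
coisotropic foliation, for instance a foliation by real hypersurfaces or by Lagrangian submanifolds.
Nothing beyond smoothness is assumed across the leaves. The result is local, and it needs decay at only one distance and along only one sequence.
It shows, for example, that gluing analytic metrics with a cutoff across an analytic hypersurface
always destroys exponential decay, unless the outcome happens to be analytic.

Coisotropy is the right condition. For every linear foliation that is not coisotropic we construct a metric
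which is analytic along it, is not analytic, and satisfies \eqref{exp} near the singular point.
Thus the local form of the conjecture cannot hold without some hypothesis.
We do not determine all smooth metrics that satisfy \eqref{exp}.

\section{The framework}

In a local holomorphic frame, $\phi$ is a real function and
$\norm{u}^2=\int|u|^2e^{-2\lambda\phi}\,dV$. Put $\omega=2i\partial\dbar\phi$.
Besides compact $X$, we allow the case of \cite{christ}: $X=\C^d$, $g$ is Euclidean, $L$ is trivial,
$\omega$ is comparable to the Euclidean form, and $\lambda$ is real.

Let $(s,t)\in\R^q\times\R^{2d-q}$ be $C^\infty$ coordinates centered at $p\in X$.
Denote by $\cA$ the algebra of germs at $p$ that extend to $C^\infty$ functions near the origin of
$\R^q\times\C^{2d-q}$ which are holomorphic in $t$.

\begin{definition}
The pair $(\phi,g)$ is \emph{analytic along a foliation} near $p$ if there are such coordinates,
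with leaves $\{s=\text{const}\}$, for which $\cA$ contains a system of holomorphic coordinates $z_1,\dots,z_d$,
the function $\phi$, and the density of $dV$ with respect to Lebesgue measure in $z$.
The foliation is \emph{coisotropic} if each tangent space to a leaf contains its $\omega$-orthogonal complement.
\end{definition}

The choice of $z$ and of the frame is immaterial. Since $\partial/\partial z_j$ and $\partial/\partial\bar z_j$ preserve $\cA$,
the coefficients of $\omega$ lie in $\cA$. So the condition on $dV$ follows from the others if $g$ is analytic or is the K\"ahler metric of $\omega$.

Given a sequence $\lambda_\nu\to\infty$, say that the kernels \emph{decay at distance $\delta$ in $U$} along it
if there is $c>0$ such that for all large $\nu$,
\begin{equation}\label{hyp}
|B_{\lambda_\nu}(z,w)|\le e^{-c\lambda_\nu}\quad\text{whenever } z,w\in U,\ \dist(z,w)\ge\delta .
\end{equation}

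\begin{theorem}\label{main}
Let $(\phi,g)$ be analytic along a coisotropic foliation near $p$, and let $U$ be a neighborhood of $p$.
There exists $\delta>0$ with the following property. If the Bergman kernels decay at distance $\delta$ in $U$
along some sequence $\lambda_\nu\to\infty$, then $\phi$ is real analytic near $p$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that $g$ is real analytic or is the K\"ahler metric of $\omega$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is real analytic near $p$.
\item[(b)] In some neighborhood of $p$ the kernels decay at every distance, along the full sequence.
\item[(c)] In some neighborhood of $p$ the kernels decay at every distance $\delta$, along a sequence that may depend on $\delta$.
\end{enumerate}
\end{corollary}

With $g$ as in the corollary, here are three classes to which these results apply.

\begin{itemize}
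\item Real hypersurfaces are always coisotropic. This covers all weights
\[\phi(z)=\Psi\big(z,h_1(s(z)),\dots,h_N(s(z))\big)\]
with $\Psi,s$ real analytic, $ds(p)\neq0$, and $h_j$ arbitrary smooth functions of one variable.
On a Riemann surface, analyticity along any foliation by curves suffices.
\item The leaves $\{\Re z=\text{const}\}$ are Lagrangian when $\phi=\phi(\Re z)$. So Theorem~\ref{main} contains the theorem of \cite{christ}.
\item Let a compact Lie group act holomorphically on $(X,L)$, preserving $\phi$. Then $(\phi,g)$ is analytic along the orbits wherever
their dimension is locally constant. The generic orbits are coisotropic when $X$ is spherical for the complexified group \cite{HW}.
\end{itemize}

\begin{theorem}\label{sharp}
Let $V\subset\C^d$ be a real subspace that is not coisotropic for $i\partial\dbar|z|^2$.
On any compact $X$ with a positive line bundle $L$, and for any $p\in X$, there are smooth $g$ and $\phi$ with $\omega>0$,
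and holomorphic coordinates on a neighborhood $U$ of $p$, with these properties.
In $U$, $g$ is Euclidean and $\phi-|z|^2$ is constant along $V$.
The kernels decay at every distance in $U$ along the full sequence. Yet $\phi$ is not real analytic at $p$.
\end{theorem}

\section{Outline}

We study the Toeplitz operators $T_n$ with symbols $\bar z_j^{\,n}$. Formally $T_nT_n=T_{2n}$.
If $T_1$ is written as a function $b(z,\lambda^{-1}\partial_z)$, then to leading order $b(z,2\partial\phi(z))=\bar z_j$.
A bound for $b$ on a fixed complex ball therefore makes $\phi$ analytic.
This last step, by normal families and the implicit function theorem, is modeled on \cite{christ}.

The bound is obtained in two stages. First, the foliation supplies $d$ commuting Hamiltonian flows that continue to complex time.
Such flows are the Monge--Amp\`ere characteristics of Semmes and Donaldson \cite{S,D}; see also \cite{RZ}.
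We deform the Bergman kernel along them, in the spirit of Combes and Thomas \cite{CT}.
Together with \eqref{hyp}, this shows that $T_n$ is nearly local on bounded holomorphic functions:
up to exponentially small errors, it is given by measures of polynomial mass and small support.
Its symbol is then $O(e^{\eps k})$ on a ball, where $k$ is a small multiple of $\lambda$.

The second stage improves $e^{\eps k}$ to a constant. If symbols multiplied pointwise, one would simply take $n$-th roots.
They do not, and cancellation in the product formula has to be excluded.
For symbols with controlled reciprocals there is Aoki's calculus \cite{A}, but ours may have many zeros.
Instead we touch the logarithm of the symbol from above by paraboloids, as in the Alexandrov--Bakelman--Pucci method \cite{CC}.
The contact set is so large that it contains two points which the product formula pairs with each other, and at such a pair no cancellation is possible.

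\section{Notations and standard tools}

We write $z\cdot w=\sum z_jw_j$ and $D(\ell)=\{\tau\in\C^d:\max|\tau_j|<\ell\}$.
In a frame, $B_\lambda$ has a kernel $K(z,w)$, holomorphic in $z$ and antiholomorphic in $w$, and
$|B_\lambda(z,w)|=|K(z,w)|e^{-\lambda\phi(z)-\lambda\phi(w)}$.

The parameter $\lambda$ is always large. In \S\S\ref{sec:local}--\ref{sec:end} it belongs to the sequence in \eqref{hyp}.
A quantity is \emph{negligible} if it is $O(e^{-c'\lambda})$ for some $c'>0$, uniformly in the other variables present.
The exponent $c'$ may depend on $c$ and $\delta$. The constants $C$ may not.

We use four standard facts. In the first two, $\phi'$ is a smooth weight close to $\phi$ in $C^2$, and norms are taken with respect to $\phi'$.

\smallskip
\noindent(H) \emph{H\"ormander's estimate} \cite{H,Dem}. On $X$, or on a coordinate ball, the orthogonal projection $h$ of $u$
onto the holomorphic sections satisfies $\norm{u-h}\le C\lambda^{-1/2}\norm{\dbar u}$.

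\smallskip
\noindent(M) \emph{The mean value inequality.} If $h$ is holomorphic near $z$, then
$|h(z)|e^{-\lambda\phi'(z)}$ is at most $C\lambda^{d/2}$ times the norm of $h$ on the ball of radius $\lambda^{-1/2}$ about $z$.
In particular $|B_\lambda(z,w)|\le C\lambda^d$ on compact sets.

\smallskip
\noindent(E) \emph{The Ohsawa--Takegoshi theorem} \cite{OT}. Let $\Omega$ be a ball, $D$ a polydisc with center $\tau_0$,
and $\psi$ plurisubharmonic on $\Omega\times D$. Every holomorphic $h$ on $\Omega\times\{\tau_0\}$ extends holomorphically with
$\int_{\Omega\times D}|h|^2e^{-\psi}\le C_D\int_{\Omega\times\{\tau_0\}}|h|^2e^{-\psi}$.

\smallskip
\noindent(T) \emph{The two constants theorem.} Let $G$ be holomorphic on $D(2\ell)$, with values in a Banach space, and negligible at real points.
If $\norm{G}\le e^{C\lambda}$, then for some $\sigma>0$ it is negligible on $D(\ell)\cap\{|\Im\tau|\le\sigma\}$.
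If $\norm{G}\le C\lambda^C$, it is negligible on all of $D(\ell)$.
(Apply the one-variable theorem on half-discs, in each variable in turn.)

\section{Preparations}

\subsection{Flows in complex time}\label{sec:flows}

Work in a chart. Put $\xi_j=2\partial\phi/\partial z_j$, and define the real form $A$ by
\[\xi\cdot dz=d\phi+iA .\]
Then $dA=\omega$. Let $dm=\omega^d/d!$ and $dV=\mu\,dm$.

Let $f=(f_j)$ be finitely many smooth real functions whose Poisson brackets vanish.
Let $H_j$ be their Hamiltonian fields, $\iota_{H_j}\omega=df_j$, and let $\Phi_\tau$ be the joint flow. Write $u^\tau=u\circ\Phi_\tau$.
We denote the initial point by $x$, and identify it with its coordinate in $\C^d$.

Call $f$ \emph{admissible} if $z^\tau(x)$, $\phi^\tau(x)$ and $\mu^\tau(x)$ extend to smooth functions of $x$ and small complex $\tau$, holomorphic in $\tau$.
Then $\bar z\circ\Phi_\tau$ extends as $\zeta^\tau=\overline{z^{\bar\tau}}$.
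By the chain rule $\xi^\tau$ and $A(H_j)^\tau$ extend as well.

For real $\tau$, regard $\Phi$ as a map of $(x,\tau)$. Since $\Phi^*\omega=\omega+\sum d\tau_j\wedge df_j$,
the form $\Phi^*A-A+f\cdot d\tau$ is closed. Its primitive vanishing on $\{\tau=0\}$ is
\[\gamma^\tau=\int_0^1\sum_j\tau_j\big(A(H_j)^{\theta\tau}+f_j\big)\,d\theta .\]
Set $\Theta^\tau=\phi^\tau+i\gamma^\tau$. With differentials taken in $(x,\tau)$,
\begin{equation}\label{basic}
\xi^\tau\cdot dz^\tau+if\cdot d\tau=d\Theta^\tau+iA .
\end{equation}
All coefficients are holomorphic in $\tau$, so \eqref{basic} persists for complex $\tau$.

For small $\tau$ the map $z^\tau$ is a diffeomorphism close to the identity. Define a weight $\phi_\tau$ and an operator $U_\tau$ by
\[\phi_\tau\circ z^\tau=\Re\Theta^\tau,\qquad U_\tau u=e^{-\lambda\Theta^\tau}\,u\circ z^\tau .\]
The norm of $U_\tau u$, always taken in $L^2(dm)$, is comparable to the norm of $u$ for the weight $\phi_\tau$.
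Let $E_j^\tau$ be the complex vector fields in $x$ determined by $E^\tau_jz_l^\tau=0$ and $E_j^\tau\zeta_l^\tau=\delta_{jl}$.
They are holomorphic in $\tau$. Put $\nabla=d-i\lambda A$ and $\nabla''_\tau=(\nabla_{E_j^\tau})_j$.

\begin{lemma}\label{flow}
The following hold for small $\tau$.
\begin{enumerate}
\item[(a)] The function $\phi_\tau(z)$ is plurisubharmonic in $(z,\tau)$. If $\tau_0$ is real, then
$\phi_\tau=\phi-f\cdot\Im\tau+O(|\tau-\tau_0|^2)$.
\item[(b)] $\nabla_\tau''U_\tau u=(I+O(|\tau|))\,U_\tau(\partial u/\partial\bar z)$, with a matrix factor independent of $u$ and $\lambda$.
\item[(c)] If $F$ has compact support, $\norm{\nabla F}\le C\norm{\nabla''_\tau F}+C\lambda^{1/2}\norm{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $(z,\tau)=(z^\tau(x),\tau)$ as coordinates. The left side of \eqref{basic} has type $(1,0)$ and real part $d\phi_\tau$,
so it equals $2\partial\phi_\tau$. For real $\tau$ we have $\phi_\tau=\phi$ and $f(x)=f(z)$, and the expansion in (a) follows.

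Applying $d$ to \eqref{basic} shows that $2i\partial\dbar\phi_\tau$ is the pullback of $\omega$ under $(z,\tau)\mapsto x$.
The fibers of this map are holomorphic graphs over $\tau$, and their tangent spaces are null.
The form is positive on the complementary slices $\{\tau=\text{const}\}$, because $\phi_\tau$ is close to $\phi$. This proves (a).

At fixed $\tau$, \eqref{basic} gives
\[\nabla U_\tau u=e^{-\lambda\Theta^\tau}\big(d(u\circ z^\tau)-\lambda(u\circ z^\tau)\,\xi^\tau\cdot dz^\tau\big).\]
Contracting with $E_j^\tau$ yields (b).
For $\tau=0$, (c) is an integration by parts, since $[\nabla_{\partial/\partial z_j},\nabla_{\partial/\partial\bar z_j}]=O(\lambda)$.
The general case follows because $\nabla''_\tau-\nabla''_0=O(|\tau|)\nabla$.
\end{proof}

\subsection{A normal form}

\begin{lemma}\label{normal}
Under the hypothesis of Theorem~\ref{main} there are an admissible $f=(f_1,\dots,f_d)$,
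holomorphic coordinates centered at $p$, and a frame, such that for small $x$ and small complex $\tau$,
\[z^\tau(0)=\tau,\qquad |f(x)|\asymp|\Im x|,\qquad \Theta^\tau(0)=0,\qquad \Re\Theta^\tau(x)\asymp|\Im x|^2 .\]
In particular $\phi(z)\asymp|\Im z|^2$.
\end{lemma}

\begin{proof}
Coisotropy means that $s_1,\dots,s_q$ Poisson commute. Suppose that $f_1,\dots,f_n\in\cA$ are real, commute, have independent differentials,
and include the $s_i$. Their Hamiltonian fields are tangent to the leaves and have coefficients in $\cA$.
The flow thus solves holomorphic differential equations in $t$ with the smooth parameter $s$.
Hence $u^\tau$ extends to complex $\tau$ for every $u\in\cA$, and $f$ is admissible.

If $n<d$, choose a subspace $W$ of $t$-space complementary to the $H_j(p)$.
The local diffeomorphism $(s,\tau,w)\mapsto\Phi_\tau(s,w)$, $w\in W$, preserves $s$ and is holomorphic in the other variables.
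So is its inverse. The components of $(s,w)$ are therefore $2d-n>n$ independent first integrals in $\cA$.
One of them can be adjoined to $f$. We reach $n=d$ by induction, and arrange $f(p)=0$.

The orbit of $p$ is Lagrangian, hence totally real. So $\tau\mapsto z^\tau(p)$ is a local biholomorphism.
Take its inverse as the new coordinates. The orbit becomes $\R^d$, and the first two assertions follow.

The restriction of $\xi\cdot dz$ to $\R^d$ is closed and real analytic. Write it as $dS$, with $S$ holomorphic and $S(0)=\phi(0)$,
and change the frame so that $\phi$ becomes $\phi-\Re S$. Now $\phi$, $\xi$ and $A$ vanish at all points of $\R^d$.

For real $x$ and $\tau$ it follows that $\Theta^\tau(x)=0$ and, by \eqref{basic}, that $d_x\Theta^\tau(x)=0$.
These identities continue to complex $\tau$. The Hessian of $\phi$ in $\Im z$ is positive definite on $\R^d$, by strict plurisubharmonicity.
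Since $\Re\Theta^\tau$ is close to $\phi$ in $C^2$, the last assertion follows.
\end{proof}

\subsection{Semigroups of nearly local operators}

The next result is independent of Bergman kernels. Its proof is deferred to \S\ref{sec:semi}.

\begin{proposition}\label{semi}
There exist $\eps\in(0,1)$ and $k_0$, depending only on $d$, with the following property. Let $k\ge k_0$.
For $n\ge1$ and $|z|<2$, let $\rho_{n,z}$ be a complex measure on $\C^d$, supported in $\{|w-z|\le\eps\}$,
with total variation at most $2^{-n}e^{\eps k}$. Suppose that
\[b_n(z,\eta)=\int e^{k\eta\cdot(w-z)}\,d\rho_{n,z}(w)\]
is holomorphic in $(z,\eta)$, and that for all $n$ and all $|z|,|\eta|\le1$,
\begin{equation}\label{comp}
\Big|\,b_{2n}(z,\eta)-\int b_n(w,\eta)e^{k\eta\cdot(w-z)}\,d\rho_{n,z}(w)\Big|\le1 .
\end{equation}
Then $|b_n(z,\eta)|\le e^3$ for all $n$, whenever $|(z,\eta)|\le\frac14$.
\end{proposition}

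\section{Exponential decay implies locality}\label{sec:local}

Adopt the normal form. Fix $R<1/20$ so small that it is valid on $\{|z|\le10R\}$, and that this ball lies in $U$.
Fix $\ell_0$ so that for $\tau\in D(4\ell_0)$ all of \S\ref{sec:flows} applies on this ball, $z^\tau$ is $2$-bi-Lipschitz, and $|z^\tau(x)-x|\le R/10$.
Let $\Omega=\{|z|<5R\}$. Let $\chi$ be a cutoff function equal to $1$ for $|z|\le2R$ and supported in $\{|z|<3R\}$.

After multiplying $\delta$ by a constant, we may state \eqref{hyp} as
\begin{equation}\label{hyp2}
|B_\lambda(z,w)|\ \text{ is negligible for } z,w\in\Omega,\ |z-w|\ge\delta/4 .
\end{equation}
We assume this for some $\delta<R$, to be specified in \S\ref{sec:end}.

\subsection{The kernel in complex time}

The choice of weight in the first lemma follows \cite{christ}.

\begin{lemma}\label{repro}
Let $h$ be holomorphic with norm $1$ on $\{|z|<7R/2\}$. Then $|B_\lambda(\chi h)-h|e^{-\lambda\phi}$ is negligible on $\{|z|\le R\}$.
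\end{lemma}

\begin{proof}
Let $\psi\ge0$ be small in $C^2(X)$, vanish on the support of $d\chi$, and equal a positive constant outside the shell $\{3R/2\le|z|\le4R\}$.
By (H) for $\phi-\psi$, we can write $\chi h=h_1+v$ with $h_1$ holomorphic, $\norm v\le C$, and $v$ of negligible norm outside the shell.
Then $B_\lambda(\chi h)-\chi h=B_\lambda v-v$.
At a point with $|z|\le R$, the contribution of the shell to $B_\lambda v$ is negligible by \eqref{hyp2}.
The rest of $B_\lambda v$, and $v$ itself, are negligible by (M).
\end{proof}

Define
\[F^\tau(x)=U_\tau\big(K(\cdot,\bar\tau)\big)(x)=e^{-\lambda\Theta^\tau(x)}K(z^\tau(x),\bar\tau),\qquad |x|\le4R .\]
This is holomorphic in $\tau$, and $\nabla''_\tau F^\tau=0$. Since $\phi_\tau-\phi$ and $\phi(\bar\tau)$ are $O(|\Im\tau|)$,
\[|F^\tau(x)|\le e^{C\lambda|\Im\tau|}\,|B_\lambda(z^\tau(x),\bar\tau)| .\]
Also $|z^\tau(x)-\bar\tau|\ge|x|/2-2|\Im\tau|$. So for some $\sigma>0$,
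\begin{equation}\label{far}
F^\tau(x)\ \text{ is negligible for } |x|\ge\delta,\ |\Im\tau|\le\sigma .
\end{equation}
The number $\sigma$ depends on $c$ and $\delta$, and will be decreased finitely many times.
It is essential that the constant $C$ in the next lemma depends on neither.

\begin{lemma}\label{taylor}
There is $\kappa>0$ such that for real $\tau_0\in D(\ell_0)$, the Taylor coefficients in
$\chi F^\tau=\sum_\beta F_\beta\,(\tau-\tau_0)^\beta$ satisfy
\[\norm{F_\beta}\le C^{|\beta|+1}\lambda^{d/2}\qquad\text{for }|\beta|\le\kappa\lambda .\]
\end{lemma}

\begin{proof}
A holomorphic function bounded by $e^{-c'\lambda}$ on a polydisc of radius $\sigma$ has Taylor coefficients at most $\sigma^{-|\beta|}e^{-c'\lambda}$.
We take $\kappa$ so small that this is at most $1$ for $|\beta|\le\kappa\lambda$, for the two negligible functions met below. Put
\begin{gather*}
a_\beta=\norm{F_\beta}+\lambda^{-1/2}\norm{\nabla F_\beta},\\
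\Sigma_\beta=\sum_{0\ne\beta'\le\beta}C^{|\beta'|}a_{\beta-\beta'}+C^{|\beta|+1}\lambda^{d/2}.
\end{gather*}

By \eqref{far}, $\nabla''_\tau(\chi F^\tau)=(E^\tau_j\chi)_jF^\tau$ is negligible for $|\Im\tau|\le\sigma$.
The Taylor coefficients of $E_j^\tau$ are $O(C^{|\beta'|})$. Comparing coefficients gives
\begin{equation}\label{rec1}
\lambda^{-1/2}\norm{\nabla''_{\tau_0}F_\beta}\le\Sigma_\beta .
\end{equation}

Write $F_\beta=U_{\tau_0}u$, and let $h$ be the orthogonal projection of $u$ onto the holomorphic functions on $\Omega$.
By (H), Lemma~\ref{flow}(b) and \eqref{rec1}, $\norm{u-h}\le C\Sigma_\beta$. It remains to estimate $h$.

By (E) and Lemma~\ref{flow}(a), $h$ extends to a function $h(z,\tau)$ on $\Omega\times(\tau_0+D(2\ell_0))$
whose norm for the weight $e^{-2\lambda\phi_\tau(z)}$ is at most $C\norm h$.
Put $G^\tau=U_\tau h(\cdot,\tau)$ on $\{|x|<4R\}$. This is holomorphic in $\tau$.
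The mean value inequality in $\tau$, followed by (M), gives
\begin{equation}\label{G}
\norm{G^\tau}\le C\norm h,\qquad |G^\tau(0)|\le C\lambda^{d/2}\norm h\qquad(\tau\in\tau_0+D(\ell_0)).
\end{equation}

Consider the holomorphic function
\[J(\tau)=\int\chi F^\tau\,\overline{G^{\bar\tau}}\,\mu^\tau\,dm-\overline{G^{\bar\tau}(0)} .\]
It is bounded by $e^{C\lambda}\norm h$. For real $\tau$ the flow preserves $dm$, so
\[J(\tau)=\int(\chi\circ\Phi_{-\tau})\,K(\cdot,\tau)\,\overline{h(\cdot,\tau)}\,e^{-2\lambda\phi}\,dV-\overline{h(\tau,\tau)} .\]
By \eqref{hyp2} we may replace $\chi\circ\Phi_{-\tau}$ by $\chi$. Lemma~\ref{repro} then shows that $J(\tau)$ is a negligible multiple of $\norm h$.
By (T) this remains true on a small polydisc about $\tau_0$. So the coefficient of $(\tau-\tau_0)^\beta$ in $J$ is at most $\norm h$ in modulus.

In that coefficient, the term containing $F_\beta$ is
\[\int F_\beta\,\overline{G^{\tau_0}}\,\mu^{\tau_0}\,dm=\langle u,h\rangle=\norm h^2 .\]
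By \eqref{G} and Cauchy's estimates, the other terms total at most $\Sigma_\beta\norm h$, once $C$ is large enough.
Hence $\norm h\le2\Sigma_\beta$, and $\norm{F_\beta}\le C\Sigma_\beta$.

With \eqref{rec1} and Lemma~\ref{flow}(c), this gives $a_\beta\le\Sigma_\beta$ after enlarging $C$.
Choose $C_1\ge C$ with $\sum_{\beta'\neq0}(C/C_1)^{|\beta'|}\le\frac12$. By induction, $a_\beta\le2C\,C_1^{|\beta|}\lambda^{d/2}$.
\end{proof}

Let $P^\tau$ be the Taylor polynomial of $\chi F^\tau$ at $\tau=0$, of degree $\lfloor\kappa\lambda\rfloor-1$.
Apply Lemma~\ref{taylor} to its coefficients, and to the remainder along real segments.
We obtain $\ell\in(0,\ell_0/16)$, \emph{independent of $c$ and $\delta$}, such that on $D(16\ell)$,
\begin{equation}\label{P}
\norm{P^\tau}\le C\lambda^{d/2},\qquad \norm{P^\tau-\chi F^\tau}\ \text{ is negligible for real }\tau .
\end{equation}

\begin{lemma}\label{tail}
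For each $\sigma'>0$, $|B_\lambda(z,\tau_0)|$ is negligible for real $\tau_0\in D(4\ell)$ and $|z|\le R$ with $|\Im z|\ge\sigma'$.
\end{lemma}

\begin{proof}
By \eqref{P} and (T), $\norm{\chi F^\tau}\le C\lambda^{d/2}$ for $\tau\in D(8\ell)$ with $|\Im\tau|\le\sigma$.
Hence $|K(z,\bar\tau)|\le C\lambda^de^{\lambda\phi_\tau(z)}$ by (M). Also $|K(z,\bar\tau)|\le C\lambda^de^{\lambda\phi(z)+\lambda\phi(\bar\tau)}$.
Let $\tau$ run over the circle $\tau_0+\theta e^{i\vartheta}f(z)/|f(z)|$, with $\theta>0$ small. By Lemma~\ref{flow}(a), the two bounds give
\[\lambda^{-1}\log|K(z,\bar\tau)|-\phi(z)\le\min\big(0,-\theta|f(z)|\sin\vartheta\big)+C\theta^2+o(1).\]
The left side is plurisubharmonic in $\tau$. So its value at $\tau_0$ is at most $-\theta|f(z)|/\pi+C\theta^2+o(1)$.
Since $|f(z)|\ge\sigma'/C$, a small fixed $\theta$ proves the lemma.
\end{proof}

\subsection{Toeplitz operators}

Assume now that $\delta<\ell$, and fix $j\in\{1,\dots,d\}$. For $n\ge1$ and $u$ bounded on $\Omega$, define
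$T_nu=B_\lambda(\chi\bar z_j^{\,n}u)$. For $\tau\in D(16\ell)$, define
\[S_nu(\tau)=\int_{|x|\le\delta}\overline{P^{\bar\tau}}\,e^{-\lambda\Theta^\tau}\,(\zeta^\tau_j)^n\,(u\circ z^\tau)\,\mu^\tau\,dm .\]

\begin{proposition}\label{local}
The functional $u\mapsto S_nu(\tau)$ is a measure supported in $\{|z-\tau|\le2\delta\}$, of total variation at most $C2^{-n}\lambda^{d/2}$.
If $u$ is holomorphic on $\Omega$ and $|u|\le1$, then $S_nu$ is holomorphic, and uniformly in $n$ and $u$:
\begin{enumerate}
\item[(a)] $S_nu-T_nu$ is negligible on $D(8\ell)\cap\{|\Im\tau|\le\sigma\}$;
\item[(b)] $S_nS_nu-S_{2n}u$ is negligible on $D(2\ell)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertions follow from \eqref{P}, because $\Re\Theta^\tau\ge0$ and $|\zeta_j^\tau|\le\frac12$.

For real $\tau$ and any bounded $v$, the substitution $z=\Phi_\tau(x)$ gives
\[T_nv(\tau)=\int\overline{F^\tau}\,e^{-\lambda\Theta^\tau}\,(\chi\bar z_j^{\,n}v)\circ z^\tau\;\mu^\tau\,dm .\]
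By \eqref{far} and \eqref{P}, it follows that
\begin{equation}\label{ST}
|S_nv(\tau)-T_nv(\tau)|\le Ce^{-c'\lambda}\sup_\Omega|v|e^{-\lambda\phi}\qquad(\tau\in D(16\ell)\text{ real}).
\end{equation}
Since $\phi\ge0$, this and (T) prove (a).

For (b), first let $\tau\in D(4\ell)$ be real. Put $v_1=\chi\bar z_j^{\,n}u$ and $v_2=\chi z_j^nK(\cdot,\tau)$. Then
\[T_nT_nu(\tau)=\langle B_\lambda v_1,v_2\rangle=\langle v_1,v_2\rangle-\langle v_1,(I-B_\lambda)v_2\rangle .\]
By \eqref{hyp2}, $\dbar v_2$ is negligible, so the last term is negligible by (H).
By \eqref{hyp2} again, $\langle v_1,v_2\rangle=B_\lambda(\chi^2\bar z_j^{\,2n}u)(\tau)$ differs negligibly from $T_{2n}u(\tau)$.
Now $|T_nu|e^{-\lambda\phi}\le C\lambda^{d/2}$ by (M). So \eqref{ST} shows that $S_nT_nu(\tau)-S_{2n}u(\tau)$ is negligible.

It remains to estimate $S_nv(\tau)$ for $v=S_nu-T_nu$. On $D(8\ell)$ we have $|v|e^{-\lambda\phi}\le C\lambda^{d/2}$.
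By \eqref{P} we may replace $P^\tau$ by $F^\tau$ in the integral.
Where $|\Im z^\tau(x)|\le\sigma$, the factor $v\circ z^\tau$ is negligible by (a).
Elsewhere $|F^\tau(x)|=|B_\lambda(z^\tau(x),\tau)|$ is negligible by Lemma~\ref{tail}.

Thus $S_nS_nu-S_{2n}u$ is negligible at the real points of $D(4\ell)$.
It is holomorphic and $O(\lambda^d)$ on that polydisc, so (T) gives (b).
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

Choose $\delta=\eps\ell/2$, with $\eps$ from Proposition~\ref{semi}. This is legitimate because $\ell$ does not depend on $\delta$.
Let $r>0$ be a small constant, which will depend on $c$. Put $k=\lambda r\ell$ and
\[e_\eta(w)=\exp\big(\lambda r(\eta\cdot w-w\cdot w)\big),\qquad b_n(z,\eta)=\frac{S_ne_\eta(\ell z)}{e_\eta(\ell z)} .\]

\begin{lemma}\label{bounded}
If $r$ is small enough, then $|b_1(z,\eta)|\le e^3$ for $|(z,\eta)|\le\frac14$ and all large $\lambda$ in the sequence.
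\end{lemma}

\begin{proof}
Rescale the measure $S_n(\cdot)(\ell z)$ by the factor $1/\ell$, multiply it by $e^{-k\ell(w\cdot w-z\cdot z)}$, and call the result $\rho_{n,z}$.
Then $b_n$ is given by the formula in Proposition~\ref{semi}. The support of $\rho_{n,z}$ lies in $\{|w-z|\le\eps\}$.
For $|z|<2$ the multiplier is at most $e^{5\ell\eps k}\le e^{\eps k/2}$ there.
So the total variation is at most $C2^{-n}\lambda^{d/2}e^{\eps k/2}\le2^{-n}e^{\eps k}$ for large $\lambda$.

For $|\eta|\le1$ we have $|e_\eta|^{\pm1}\le e^{\lambda r}$ on $\Omega$.
By Proposition~\ref{local}(b), the left side of \eqref{comp} is $e^{2\lambda r}$ times a negligible quantity.
It is at most $1$ if $r$ is small. Proposition~\ref{semi} therefore applies.
\end{proof}

Do this for each $j$. By Montel's theorem, along a subsequence the $d$ functions $b_1$ converge locally uniformly
to a holomorphic map $b$ from $\{|(z,\eta)|<\frac14\}$ to $\C^d$. Put
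\[\psi(w)=\phi(w)+r\Re(w\cdot w),\qquad \eta(z)=\frac2r\frac{\partial\psi}{\partial z}(z).\]
Note that $\eta(0)=0$.

\begin{lemma}\label{identify}
If $r$ is small enough, then $b(z/\ell,\eta(z))=\bar z$ for all $z$ near $0$.
\end{lemma}

\begin{proof}
Since $\phi\asymp|\Im w|^2$, for small $r$ we have $\psi(w)\ge c_r|w|^2$ on $\Omega$ with $c_r>0$.
For $z$ near $0$, the function $\psi(w)-r\Re(\eta(z)\cdot w)$ is a small perturbation of $\psi$ with a critical point at $z$.
That point is therefore its nondegenerate global minimum. With $e=e_{\eta(z)}$, this says that for some $c_r'>0$,
\[|e(w)|e^{-\lambda\phi(w)}\le|e(z)|e^{-\lambda\phi(z)}e^{-c_r'\lambda|w-z|^2}\qquad(w\in\Omega).\]
Now
\[T_1e(z)-\bar z_je(z)=B_\lambda\big(\chi\,(\bar w_j-\bar z_j)\,e\big)(z)+\bar z_j\big(B_\lambda(\chi e)-e\big)(z).\]
By (M) and the Gaussian bound, the first term is $O(\lambda^{-1/2})|e(z)|$.
By Lemma~\ref{repro}, the second is a negligible multiple of $|e(z)|$. So $T_1e(z)/e(z)\to\bar z_j$.

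By Proposition~\ref{local}(a), $(S_1e(z)-T_1e(z))/e(z)$ is $e^{2\lambda r}$ times a negligible quantity. It tends to $0$ if $r$ is small.
\end{proof}

Differentiating the identity of Lemma~\ref{identify} with respect to $\bar z$ gives
\[\frac{\partial b}{\partial\eta}\,\frac{\partial\eta}{\partial\bar z}=I .\]
So $\partial b/\partial\eta$ is invertible at the origin. By the holomorphic implicit function theorem,
$\eta(z)$ is a holomorphic function of $(z,\bar z)$ near $0$. Hence $d\phi$, and with it $\phi$, is real analytic near $p$.
This proves Theorem~\ref{main}, apart from Proposition~\ref{semi}. \qed

\section{Proof of Proposition~\ref{semi}}\label{sec:semi}

The notation of this section is independent of \S\S\ref{sec:local}--\ref{sec:end}.
We choose three small constants $\kappa$, $\sigma$, $\eps$ in this order, each depending only on $d$ and its predecessors.

\begin{lemma}\label{contact}
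Let $R\ge10$. On the ball $\{|Y|\le R\}\subset\C^d_z\times\C^d_\eta$, let $\psi=a\log|b|+a'$,
where $a>0$, $a'\in\R$, and $b$ is holomorphic near the ball. Suppose that
\[\psi(0)=0,\qquad \psi(Y)\le2\sigma|Y|+\sigma^2|Y|^2 .\]
Then there are points $Y_1=(z,\eta')$ and $Y_2=(z',\eta)$ with $|Y_i|\le2$ and $\psi(Y_i)\ge-\frac1{10}$, such that
\begin{gather}
\psi(Y)\le\psi(Y_i)+d\psi(Y_i)(Y-Y_i)+\kappa|Y-Y_i|^2\quad\text{for all }|Y|\le R,\label{touch}\\
z'-z=2\partial_\eta\psi(Y_1),\qquad \eta'-\eta=2\partial_z\psi(Y_2),\label{match}
\end{gather}
and $|z'-z|,|\eta'-\eta|\le\frac1{10}$.
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $\sigma\to0$ with $\kappa$ fixed, uniformly in $R$ and $\psi$. Let $\mathbb B$ be the closed unit ball of $\C^{2d}$.

Since $\psi$ is subharmonic, vanishes at $0$, and is at most $8\sigma$ on $2\mathbb B$, we have $\int_{2\mathbb B}|\psi|=O(\sigma)$.
So each $Y_*\in\mathbb B$ is within $o(1)$ of a point where $|\psi|=o(1)$.
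The maximum of $\psi(Y)-\kappa|Y-Y_*|^2$ is thus at least $-o(1)$.
By the upper bound on $\psi$, every maximum point $Y$ satisfies $|Y-Y_*|=o(1)$ and $\psi(Y)\ge-o(1)$.

Let $\Gamma$ be the compact set of all these maximum points, for $Y_*\in\mathbb B$. Near $\Gamma$ the function $\psi$ is smooth and harmonic.
At each point of $\Gamma$, \eqref{touch} holds and $\nabla\psi=2\kappa(Y-Y_*)=o(1)$.

The map $Y\mapsto Y-\nabla\psi(Y)/2\kappa$ sends $\Gamma$ onto $\mathbb B$.
On $\Gamma$ its derivative is a nonnegative symmetric matrix of order $4d$ and trace $4d$.
Its determinant is therefore at most $1$, and so $|\Gamma|\ge|\mathbb B|$.

Next, $\nabla\psi$ is $C\kappa$-Lipschitz on $\Gamma$. To see this, let $Y,Y'\in\Gamma$ be at distance $\varrho$,
and let $Q,Q'$ be the corresponding right sides of \eqref{touch}. The function $Q-\psi$ is nonnegative.
By subharmonicity, its mean over the ball of radius $2\varrho$ about $Y$ is at most $4\kappa\varrho^2$.
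The same holds for $Q'-\psi$ about $Y'$. So the affine function $Q-Q'$ has mean absolute value at most $C\kappa\varrho^2$
on the ball of radius $\varrho$ about $Y$. Its gradient, $\nabla\psi(Y)-\nabla\psi(Y')-2\kappa(Y-Y')$, is thus $O(\kappa\varrho)$.

Define two maps on $\Gamma$ by
\[\Psi_1(z,\eta)=(z+2\partial_\eta\psi,\ \eta),\qquad \Psi_2(z,\eta)=(z,\ \eta+2\partial_z\psi).\]
They shrink distances by a factor no smaller than $1-C\kappa$. So for small $\kappa$, both images have measure at least $\frac23|\mathbb B|$.
Both lie in $(1+o(1))\mathbb B$, so for small $\sigma$ they meet.
If $\Psi_1(Y_1)=\Psi_2(Y_2)=(z',\eta')$, then $Y_1$ and $Y_2$ have the required properties.
\end{proof}

\begin{lemma}\label{pair}
Let $\rho$ be a complex measure supported in $\{|v|\le\frac1{40}\}$, of total variation at most $e^{2\eps k}$.
Put $G_1(\theta)=\int e^{k\theta\cdot v}\,d\rho(v)$, and let $G_2$ be holomorphic near $\{|v|\le\frac14\}$.
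Suppose that $G_i(0)=1$ and $|G_i(v)|\le e^{\kappa k|v|^2}$ for $|v|\le\frac14$. If $k$ is large, then $|\int G_2\,d\rho|\ge\frac12$.
\end{lemma}

\begin{proof}
Let $G_{i,\beta}$ be the Taylor coefficients at $0$, so that $\int v^\beta\,d\rho=\beta!\,k^{-|\beta|}G_{1,\beta}$.
For $|\beta|\le\kappa k/16$, Cauchy's estimate on the polydisc of radii $(\beta_j/\kappa k)^{1/2}$ gives
\[|G_{i,\beta}|\le e^{|\beta|}(\kappa k)^{|\beta|/2}\prod_j\beta_j^{-\beta_j/2}.\]
Hence $|G_{2,\beta}\int v^\beta d\rho|\le(e^2\kappa)^{|\beta|}$. The term $\beta=0$ equals $1$. For small $\kappa$ the others total at most $\frac14$.

The homogeneous part of $G_2$ of degree $N$ is at most $e^{\kappa k/16}10^{-N}$ on the support of $\rho$.
So the parts of degree greater than $\kappa k/16$ total at most $2e^{-\kappa k/16}$ there.
If $\eps\le\kappa/64$ and $k$ is large, their integral is at most $\frac14$.
\end{proof}

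\begin{proof}[Proof of Proposition~\ref{semi}]
Write $Z=(z,\eta)$ and $u_n=k^{-1}\log|b_n|$. On $\{|Z|\le1\}$ we have $u_n\le2\eps-nk^{-1}\log2$.
Fix $Z_*$ with $|Z_*|\le\frac14$. We may assume that $u_n(Z_*)>0$ for some $n$.

Maximize $u_n(Z)-\sigma^2|Z-Z_*|^2$ over all $n\ge1$ and $|Z|\le1$. Let the maximum occur at $(n,Z_0)$, and put $M=u_n(Z_0)$. Then
\[\sup_{n'}u_{n'}(Z_*)\le M,\qquad \sigma^2|Z_0-Z_*|^2<M\le2\eps .\]
It suffices to show that $kM\le3$.

For small $\eps$ we have $|Z_0|\le\frac12$ and $R:=1/(2\sqrt M)\ge10$. By maximality, for every $n'$ and all $|Y|\le R$,
\begin{equation}\label{growth}
u_{n'}(Z_0+\sqrt M\,Y)\le M(1+\sigma|Y|)^2 .
\end{equation}
So Lemma~\ref{contact} applies to $\psi(Y)=M^{-1}u_n(Z_0+\sqrt M\,Y)-1$.

Return to the variable $Z$. The relations \eqref{touch} and \eqref{match} are invariant under this rescaling.
We obtain points $(z,\eta')$ and $(z',\eta)$ within $2\sqrt M$ of $Z_0$, at which $u_n\ge0.9M$,
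with $|z'-z|,|\eta'-\eta|\le\sqrt M/10$. Moreover the functions
\begin{align*}
G_1(\theta)&=e^{-k(z'-z)\cdot\theta}\,b_n(z,\eta'+\theta)/b_n(z,\eta'),\\
G_2(v)&=e^{-k(\eta'-\eta)\cdot v}\,b_n(z'+v,\eta)/b_n(z',\eta)
\end{align*}
satisfy the bounds required in Lemma~\ref{pair}.

Let $\rho$ be the image under $v=w-z'$ of the measure
\[e^{k\eta'\cdot(w-z)}\,d\rho_{n,z}(w)/b_n(z,\eta').\]
Then $\int e^{k\theta\cdot v}d\rho=G_1(\theta)$. The total variation of $\rho$ is at most $e^{2\eps k}$, since $|b_n(z,\eta')|\ge1$.
Its support lies in $\{|v|\le\eps+\sqrt M/10\}$. So Lemma~\ref{pair} applies. Direct substitution gives
\begin{multline*}
\int b_n(w,\eta)e^{k\eta\cdot(w-z)}\,d\rho_{n,z}(w)\\
=b_n(z,\eta')\,b_n(z',\eta)\,e^{-k(\eta'-\eta)\cdot(z'-z)}\int G_2\,d\rho .
\end{multline*}
The modulus of the right side is at least $\frac12e^{1.79kM}$.

On the other hand, $(z,\eta)$ lies within $3\sqrt M$ of $Z_0$. For small $\sigma$, \eqref{growth} gives $|b_{2n}(z,\eta)|\le e^{1.1kM}$.
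By \eqref{comp}, then, $\frac12e^{1.79kM}\le2e^{1.1kM}$. Hence $kM\le3$.
\end{proof}

\section{Metrics whose kernels decay exponentially}

The deformation of \S\ref{sec:flows} also yields upper bounds.

\begin{proposition}\label{barrier}
Let $f$ be a single admissible function with compact support in a chart. For small $\theta>0$, large $\lambda$,
and $z,w$ in a fixed compact subset of the chart,
\[|B_\lambda(z,w)|\le C\lambda^d\exp\big(-\lambda\theta(f(z)-f(w))+C\lambda\theta^2\big).\]
\end{proposition}

\begin{proof}
Off the support of $f$ we have $z^\tau(x)=x$ and $\Theta^\tau=\phi$. So $\phi_\tau$ extends to a metric on $L$,
and $U_\tau$ acts on global sections. For square integrable holomorphic sections $u$ and $h$,
\begin{equation}\label{pairing}
\langle u,h\rangle=\int_XU_\tau u\;\overline{U_{\bar\tau}h}\;\mu^\tau\,dm .
\end{equation}
Indeed this holds for real $\tau$, and the right side is holomorphic in $\tau$.

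Let $F=U_\tau u$, so that $\nabla''_\tau F=0$. Apply Lemma~\ref{flow}(c) to $F$ times a cutoff function.
It shows that $\nabla F$ has norm at most $C\lambda^{1/2}\norm F$ on the support of $f$.
Hence $\norm{\nabla''_{\bar\tau}F}\le C|\tau|\lambda^{1/2}\norm F$.
By Lemma~\ref{flow}(b) and (H) for $\phi_{\bar\tau}$, there is a holomorphic $h$ with $\norm{U_{\bar\tau}h-F}\le C|\tau|\norm F$.
For small $\tau$, \eqref{pairing} gives $\norm F^2\le C|\langle u,h\rangle|$.

Take $u=K(\cdot,w)$. By (M), $|\langle u,h\rangle|=|h(w)|\le C\lambda^{d/2}e^{\lambda\phi_{\bar\tau}(w)}\norm F$.
This bounds $\norm F$, and a second use of (M) gives
\[|K(z,w)|\le C\lambda^de^{\lambda\phi_\tau(z)+\lambda\phi_{\bar\tau}(w)} .\]
Set $\tau=i\theta$ and apply Lemma~\ref{flow}(a).
\end{proof}

Suppose that for every $x_0$ near $p$ there are admissible functions equal to $1$ near $x_0$ and supported in arbitrarily small neighborhoods of $x_0$.
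By Proposition~\ref{barrier} and compactness, the kernels then decay at every distance in a neighborhood of $p$, along the full sequence.
Below, $h$ is a smooth function of one variable, equal to $1$ near $0$ and with small support.

\begin{proof}[Proof of Corollary~\ref{cor}]
Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{main}.
The implication from (a) to (b) is a local form of \eqref{exp}. To prove it, take $f=h(I)$ with $I=|z-x_0|^2$.
The flow of $f$ through $x$ is the real analytic flow of $I$, run for time $\tau h'(I(x))$. So $f$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\omega_0=2i\partial\dbar|z|^2$. Since $V$ is not coisotropic, its $\omega_0$-orthogonal complement contains a symplectic plane.
The $\omega_0$-orthogonal complement $W$ of that plane is symplectic and contains $V$.
Let $s:\C^d\to\R^2$ be a real linear map with kernel $W$.

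Any positive metric on $L$ has the form $|z|^2+O(|z|^3)$ near $p$, in suitable coordinates and frame.
Cut off the error term and add a small compactly supported perturbation. We obtain a positive metric with
\[\phi=|z|^2+\eps_0e^{-1/|s|^2}\quad\text{near }p,\qquad \eps_0>0 .\]
Let $g$ be Euclidean near $p$. Near $p$, the metric $\phi$ is analytic exactly off $W$.

Translations along $W$ preserve $\omega$ and $\mu$. Moreover $\omega=\omega_0$ on pairs of vectors in $W$,
because each term of $\omega-\omega_0$ contains a factor $ds_1$ or $ds_2$.
Let $s'=(s'_1,\dots,s'_{2d-2})$ be Hamiltonians for the translations along a basis of $W$.
Then $s'$ is analytic off $W$, and it is an invertible affine function on each translate of $W$. So $(s,s')$ are coordinates near $p$.

Given $x_0$, put
\[I_1=|s-s(x_0)|^2,\qquad I_2=|s'-s'(x_0)|^2,\qquad f=h(I_1)h(I_2).\]
The Hamiltonian field of $I_2$ is tangent to the translates of $W$ and affine on each.
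So $I_1$ and $I_2$ commute, and $z$, $\phi$, $\mu$ are entire functions of time along the flow of $I_2$.

The flow of $f$ through $x$ is the composition of the flows of $I_1$ and $I_2$, run for the times
$\tau h'(I_1)h(I_2)$ and $\tau h(I_1)h'(I_2)$ evaluated at $x$. The first time vanishes for $x$ near $W$.
If $x_0\in W$, this is because $h'=0$ near $0$; otherwise it holds once the support of $h$ is small enough.
Away from $W$, both flows and all the data are analytic. Hence $f$ is admissible.
It equals $1$ near $x_0$ and has arbitrarily small support, which proves the theorem.
\end{proof}

\end{document}
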